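\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[Time analyticity of trajectories]{Time analyticity for trajectories of the Euler equations in domains with non-analytic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

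\subjclass[2020]{35Q31, 35B65, 76B03}
\keywords{time analyticity, particle trajectories, the Euler equations, Gevrey classes}

\begin{abstract}
We determine how the time analyticity of interior particle trajectories of an ideal incompressible fluid depends on the boundary of the container. The container is a smooth domain in an analytic Riemannian manifold of any dimension $n\ge2$. For stationary $C^{1,\alpha}$ flows the boundary plays no role, and all interior trajectories are analytic. For general flows, one non-analytic boundary point is felt throughout the fluid: for a generic $C^\infty$ initial velocity, a generic interior trajectory is analytic on no time interval. The corresponding statement holds in every Gevrey class. This answers a question of Khesin, Misio\l ek, and Shnirelman.
\end{abstract}
\maketitle

\section{Introduction}

A particle in an ideal incompressible fluid moves much more regularly than the velocity field which carries it. In the whole space, the trajectories of a $C^{1,\alpha}$ solution of the Euler equations are smooth in time by a theorem of Chemin \cite{Ch}, and analytic by the work of Gamblin \cite{Ga} and Serfati \cite{Se}. Other proofs and extensions are given in \cite{Sh,ZF,CVW,He}. As observed in \cite{Sh}, the phenomenon is global. Any vector $u=u(t)$ solves the equations locally with a linear pressure, and its trajectories need not be analytic. In a container, the regularity of a trajectory may therefore depend on a wall which the particle never approaches.

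Most results in bounded domains assume that the boundary has the regularity which is to be proved for the trajectories. Kato \cite{Ka} treated smooth boundaries, Glass, Sueur, and Takahashi \cite{GST} analytic ones, and Besse and Frisch \cite{BF} ultradifferentiable ones. Besse \cite{Be} extended this to manifolds of any dimension. For particles on the wall some such assumption is clearly needed, since in the plane their trajectories parametrize the wall. For interior particles there is evidence that it might be superfluous. Nadirashvili \cite{Na} proved by a local argument that the flow lines of a stationary planar flow are analytic. See also \cite{CE} for water waves. Sueur \cite{Su} asked to what extent the assumption on the boundary can be removed, and obtained interior regularity without it when the vorticity is constant near the boundary. The question appears as Problem 12 in the list of Khesin, Misio\l ek, and Shnirelman \cite{KMS}:
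\begin{quote}
``Are particle trajectories analytic in time in any dimension? For fluids on manifolds with boundary how does this analyticity depends on whether the boundary is analytic or not?''
\end{quote}
The case of an analytic boundary is covered by \cite{Be}. The purpose of this paper is to settle the case of a smooth boundary which is not analytic.

Our first result says that the interior trajectories of a stationary $C^{1,\alpha}$ flow are analytic in every dimension, with no condition at the boundary. To our knowledge, such a local statement was available only in dimension two. The proof adapts the real-variable method of Dong and Pan \cite{DP}, which builds on work of Dong and Zhang \cite{DZ}. For parabolic equations with rough but time-independent coefficients, they differentiate only in time, and they iterate a local estimate over nested domains whose spacing depends on the order of the derivative. They handle nonlinear terms by an induction with weights that are stable under the Leibniz rule. Here the rough time-independent object is the vorticity in flow box coordinates. The iteration closes inside a fixed ball because time is one of these coordinates. We also use the Cauchy invariants as in \cite{ZF}, and we arrange the induction as in Friedman's proof of elliptic analyticity \cite{Fr}.

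Our second result says that this behavior is exceptional. If the boundary fails to be of Gevrey class $G^s$ near a single point, then for a generic smooth initial velocity a generic interior trajectory is of class $G^s$ on no time interval. The case $s=1$ is that of analyticity. Thus the assumptions on the boundary in \cite{GST,BF,Be} are necessary in these classes, even for $C^\infty$ data and for particles far from the wall. (The preprint \cite{Sob} concerns time analyticity in domains of Sobolev class. We have not examined its argument, but our result excludes such a conclusion for general flows in a fixed smooth non-analytic domain.)

The proof of the second result again works with bounds on real time derivatives, but now carries them from the interior to the boundary, which requires different tools. If the conclusion fails, a category argument gives such bounds in one small ball for all initial velocities. We then place a weak vortex near the wall and express its influence on that ball by a reciprocity identity. This controls the pull-backs of harmonic vector fields by the flow, up to the boundary. At a boundary point, finitely many jets of these pull-backs determine the pulled-back metric and velocity, and hence the trajectory of that point. These trajectories provide a parametrization of the boundary.

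Stationary flows are treated in Section 2 and general flows in Section 3. Throughout, $(\cN,g)$ is an oriented real analytic Riemannian manifold of dimension $n\ge2$, with volume form $dV$. All charts are analytic, and $B_r$ is the coordinate ball of radius $r$ centered at the origin. We write $x=(x',x_n)$ and $u^\flat=g(u,\cdot)$, and we sum over repeated indices. The pull-back of a vector field is $X^*H=(DX)^{-1}H\circ X$, and $j^l_yF$ is the Taylor polynomial of $F$ of order $l$ at $y$. For $s\ge1$, a function is of class $G^s$ if its derivatives of order $k$ are locally bounded by $C^{k+1}k!^s$. A hypersurface is of class $G^s$ if it is locally the graph of such a function. Constants $C$ may vary, but never depend on the order of differentiation.

\section{The stationary Euler equations in an open set}

In this section we study solutions of
\begin{equation}\label{stat}
\nabla_uu+\nabla p=0,\qquad \Div u=0
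\end{equation}
in an arbitrary open subset of $\cN$.

\begin{theorem}\label{th1}
Let $\alpha\in(0,1)$, and let $u\in C^{1,\alpha}_{\rm loc}$ and $p\in C^1$ satisfy \eqref{stat}. Then every integral curve of $u$ is a real analytic function of time.
\end{theorem}

\begin{remark}
In dimension three, \eqref{stat} is also the equation of magnetohydrostatics. Hence the magnetic field lines of every $C^{1,\alpha}$ equilibrium are analytic. Shear flows show that $u$ need not gain any regularity across its integral curves.
\end{remark}

We first pass to coordinates in which the only rough datum is independent of time.

\subsection{Reformulation in a flow box}
An integral curve through a zero of $u$ is constant, so we work in a chart near a point where $u\ne0$. We follow the flow from a small transversal disc. After multiplying $u$ by a small constant, we obtain a $C^{1,\alpha}$ diffeomorphism $X=X(t,a)$ from $B_2\subset\bR\times\bR^{n-1}$ onto a neighborhood of that point, with
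\[
V:=\p_tX=u\circ X\in C^{1,\alpha}.
\]
In this section $D$ and $\p_\beta$ refer to all $n$ variables $(t,a)$. In particular, $V$ is a column of $DX$.

Set $\theta_\beta=g_{ij}(X)V^i\p_\beta X^j$. By \eqref{stat},
\[
\p_t\theta_\beta=\p_\beta\big(\tfrac12|V|_g^2-p\circ X\big).
\]
Therefore the distribution
\[
\omega_{\beta\gamma}:=\p_\beta\theta_\gamma-\p_\gamma\theta_\beta
=\p_\beta\big(g_{ij}(X)V^i\big)\p_\gamma X^j-\p_\gamma\big(g_{ij}(X)V^i\big)\p_\beta X^j
\]
is a $C^\alpha$ function of $a$ alone. The divergence condition reads
\[
\tr\big(DV(DX)^{-1}\big)+V^i\big(\p_i\log\sqrt{\det g}\big)(X)=0.
\]
Put $E=(X,DX)$ and
\[
\cA(E)DW=\Big(\big(g_{ij}(X)(\p_\beta W^i\p_\gamma X^j-\p_\gamma W^i\p_\beta X^j)\big)_{\beta<\gamma},\
\tr\big(DW(DX)^{-1}\big)\Big).
\]
The two equations then take the form
\begin{equation}\label{box}
\cA(E)\,D\p_tX+\cB(E)=(\omega(a),0),
\end{equation}
where $\cA$ and $\cB$ are analytic near the compact set $E(\overline{B_1})$.

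\subsection{Proof of Theorem \ref{th1}}
We use the norms
\[
\|F\|_{\rho,\delta}=\sup_{B_\rho}|F|+\delta^\alpha[F]_{C^\alpha(B_\rho)},
\]
taking the maximum over components for vector-valued $F$. They are submultiplicative on scalar functions and nondecreasing in $\rho$ and $\delta$.

\begin{lemma}[Interior estimate]\label{schauder}
If $\rho,\delta>0$, $\rho+\delta\le1$, and $W\in C^{1,\alpha}(B_{\rho+\delta})$, then
\[
\|DW\|_{\rho,\delta}\le C\|\cA(E)DW\|_{\rho+\delta,\delta}+C\delta^{-1}\sup_{B_{\rho+\delta}}|W|,
\]
where $C$ is independent of $\rho$, $\delta$, and $W$.
\end{lemma}

\begin{proof}
Let $w=W\circ X^{-1}$. Then $\cA(E)DW$ is the pull-back by $X$ of the principal part of $(dw^\flat,\Div w)$. The latter is the elliptic Hodge system, which has smooth coefficients. We apply its interior Schauder estimate on balls of radius $c\delta$ and return by the $C^{1,\alpha}$ diffeomorphism $X$. For points whose distance is at least a fixed multiple of $\delta$, the weighted H\"older quotient is bounded by the supremum.
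\end{proof}

For a function $F$ on $B_1$, write $F_k=\p_t^kF/k!$. Since the right-hand side of \eqref{box} is independent of $t$, differentiating $k-1$ times gives, for $k\ge2$,
\begin{equation}\label{boxk}
\cA(E)DX_k=-\sum_{j=1}^{k-1}\frac{k-j}{k}\,\cA(E)_j\,DX_{k-j}-\frac1k\,\cB(E)_{k-1}.
\end{equation}
To justify this, suppose that $X_0,\dots,X_{k-1}\in C^{1,\alpha}_{\rm loc}$, as is the case for $k=2$. The equation for $X_{k-1}$ has the form $\cA(E)DX_{k-1}=F$, with $\p_tF$ and $\p_t\cA(E)$ in $C^\alpha_{\rm loc}$. By Lemma \ref{schauder}, the difference quotients of $X_{k-1}$ in $t$ are bounded in $C^{1,\alpha}_{\rm loc}$. Hence $X_k\in C^{1,\alpha}_{\rm loc}$ and \eqref{boxk} holds.

Let $C_0=1+\|E_1\|_{1,1}$. We claim that, for $M$ sufficiently large,
\begin{equation}\label{ind}
\|E_j\|_{1-d,\,d/j}\le C_0M^{j-1}d^{-j}j^{-2}\qquad\text{for all }j\ge1,\ 0<d<1.
\end{equation}
This is clear for $j=1$. Let $k\ge2$ and assume \eqref{ind} for $j<k$. Fix $d$ and set
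\[
\delta=d/k,\qquad d'=d-\delta,\qquad \|\cdot\|=\|\cdot\|_{1-d',\delta}.
\]
For $1\le j<k$ we have $\delta\le d'/j$, and so $\|E_j\|\le C_0M^{j-1}(d')^{-j}j^{-2}$. We also have $(d')^{-k}\le4d^{-k}$.

Let $\Phi$ be an entry of $\cA$ or $\cB$. By analyticity there is a constant $K$ such that
\[
\sum_{|\mu|=m}\|(\p^\mu\Phi)(E)/\mu!\|_{1,1}\le K^{m+1}\qquad\text{for all }m\ge0.
\]
We use the chain rule and, repeatedly, the inequality
\begin{equation}\label{conv}
\sum_{i=1}^{j-1}\frac1{i^2(j-i)^2}=\frac1{j^2}\sum_{i=1}^{j-1}\Big(\frac1i+\frac1{j-i}\Big)^2\le\frac8{j^2}.
\end{equation}
For $1\le j<k$ and $M\ge16KC_0$, this gives
\[
\|\Phi(E)_j\|\le\sum_{m=1}^jK^{m+1}8^{m-1}C_0^mM^{j-m}(d')^{-j}j^{-2}
\le2K^2C_0M^{j-1}(d')^{-j}j^{-2}.
\]
It follows from \eqref{boxk} and \eqref{conv} that
\[
\|\cA(E)DX_k\|\le CM^{k-2}d^{-k}k^{-2},
\]
with $C$ independent of $M$.

It remains to bound the last term in Lemma \ref{schauder}, and here stationarity is essential. Since $kX_k=\p_tX_{k-1}$ is a column of $DX_{k-1}$, we have
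\[
\delta^{-1}\|X_k\|\le d^{-1}\|E_{k-1}\|\le CM^{k-2}d^{-k}k^{-2}.
\]
The lemma now yields $\|E_k\|_{1-d,d/k}\le CM^{k-2}d^{-k}k^{-2}$. Taking $M\ge C$ closes the induction.

With $d=1/2$ we obtain $|\p_t^kX|\le C_0(2M)^kk!$ in $B_{1/2}$ for all $k\ge1$. By Taylor's formula, $X$ is analytic in $t$, and the theorem is proved. \qed

\section{The Euler equations in a domain with boundary}

\subsection{Smooth solutions and harmonic fields}
Let $\Omega\Subset\cN$ be a connected open set with nonempty $C^\infty$ boundary and unit normal $\nu$. We consider
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\p_tu+\nabla_uu+\nabla p=0,\quad\Div u=0\quad\text{in }\Omega,\\
&g(u,\nu)=0\quad\text{on }\p\Omega,\qquad u(0)=u_0.
\end{aligned}
\right.
\end{equation}
Let $\cV$ be the Fr\'echet space of divergence-free fields in $C^\infty(\overline\Omega)$ which are tangent to $\p\Omega$. We denote the $H^\ell(\Omega)$ norm by $\|\cdot\|_\ell$. Every smooth field $f$ has the decomposition
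\[
f=\bP f+\nabla q_f,\qquad \bP f\in\cV,
\]
where $q_f$ solves a Neumann problem and is unique up to a constant. The projection $\bP$ is bounded on each $H^\ell$.

We recall two facts from Ebin and Marsden \cite{EM}. First, every $u_0\in\cV$ generates a unique maximal smooth solution, with a volume-preserving flow $X_t:\overline\Omega\to\overline\Omega$. The set of $(t,u_0)$ for which the solution exists is open, and $u(t)$ and $X_t$ depend continuously on $(t,u_0)$ in the $C^\infty$ topology. Second, for $\ell>n/2+1$ the map $u_0\mapsto X_1$ is smooth near $0$ in the $H^\ell$ topologies, it sends $tu_0$ to $X_t$, and $u(t)$ depends continuously on $u_0$ in $H^\ell$. Consequently, for $\ell>n/2+6$ there is $\delta>0$ such that solutions with $\|u_0\|_\ell,\|\tilde u_0\|_\ell\le\delta$ exist for $|t|\le3$ and satisfy there
\begin{equation}\label{lip}
\|u(t)\|_\ell\le1,\qquad \|X_t-\tilde X_t\|_{C^6(\overline\Omega)}\le C\|u_0-\tilde u_0\|_\ell.
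\end{equation}
The difference is taken in a fixed finite atlas.

For the rest of this subsection, fix a coordinate ball $B_6\Subset\Omega$. We shall use the fields $H=\bP f$ with $f\in C_c^\infty(B_1)$. Outside $B_1$ we have $H=-\nabla q_f$, where $q_f$ is harmonic and $\p_\nu q_f=0$ on $\p\Omega$. In particular, $q_f$ and $H$ are analytic in $\Omega\setminus\overline{B_1}$.

Fix $\chi\in C_c^\infty(B_3)$ with $\chi=1$ in $B_2$. The next identity relates the flow far from $B_3$ to the flow in the shell $\{2\le|x|\le3\}$.

\begin{lemma}[Reciprocity identity]\label{recip}
Let $f,m\in C_c^\infty(B_1)$ and $h\in C_c^\infty(\Omega\setminus\overline{B_6})$ be vector fields. Let $H=\bP f$, and let $u$ solve \eqref{euler} with $u_0=\bP(m+h)$. Then there is a smooth function $\Pi_t$, unique up to a function of $t$, such that
\begin{equation}\label{weber}
X_t^*(u^\flat)=m^\flat+h^\flat-d\Pi_t.
\end{equation}
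If $X_t^{-1}(B_1)\subset B_2$, then
\begin{equation}\label{recipeq}
\int_\Omega g(h,X_t^*H)\,dV
=\int_\Omega\Big(\Pi_t\,d\chi(X_t^*H)-(q_f\circ X_t)\,d\chi(X_t^*u)\Big)\,dV.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{weber} is Weber's formula. It follows by integrating
\[
\p_tX_t^*(u^\flat)=d\big((\tfrac12|u|_g^2-p)\circ X_t\big).
\]
Put $Y=X_t^*H$, $Z=X_t^*u$, and $Q=q_f\circ X_t$. Both $Y$ and $Z$ belong to $\cV$. We compute $g(u,H)\circ X_t$ outside $B_2$ in two ways, using first \eqref{weber} and then $H^\flat=-dq_f$. This gives
\[
g(h,Y)-d\Pi_t(Y)=-dQ(Z)\qquad\text{in }\Omega\setminus B_2.
\]
Multiplying by $1-\chi$ and integrating by parts, we get \eqref{recipeq}.
\end{proof}

We next show that the fields $H$ form a rich family at the boundary. The argument is the usual duality proof of Runge approximation, due to Lax and Malgrange.

\begin{lemma}\label{runge}
The functions $q_f|_{\p\Omega}+c$, with $f\in C_c^\infty(B_1)$ and $c\in\bR$, are dense in $C^\infty(\p\Omega)$.
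\end{lemma}

\begin{proof}
Let $T$ be a distribution on $\p\Omega$ which annihilates these functions. For vector fields $F\in C_c^\infty(\Omega)$, set $\Lambda(F)=T(q_F|_{\p\Omega})$. The distributional one-form $\Lambda$ vanishes on divergence-free $F$ and on gradients of functions in $C_c^\infty(\Omega)$. It is thus closed and coclosed, hence analytic. Since it vanishes in $B_1$, it vanishes in $\Omega$.

Let $\psi\in C^\infty(\p\Omega)$. We solve the Cauchy problem for $\Delta_g$ formally in the normal variable and apply Borel's lemma. This gives $q\in C^\infty(\overline\Omega)$ with $q=\psi$ and $\p_\nu q=0$ on $\p\Omega$, such that $\Delta_gq$ vanishes to infinite order on $\p\Omega$. As $\Delta_gq$ has mean zero, it is the limit in $C^\infty(\overline\Omega)$ of compactly supported functions of mean zero. Since $\Omega$ is connected, these have the form $\Div F_j$ with $F_j\in C_c^\infty(\Omega)$. By elliptic regularity, $q_{F_j}\to q$ in $C^\infty(\overline\Omega)$ modulo constants. Hence $T(\psi)=\lim\Lambda(F_j)=0$.
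\end{proof}

By Lemma \ref{runge} and the compactness of $\p\Omega$, we can fix a finite-dimensional space
\[
\cH\subset\{\bP f:\ f\in C_c^\infty(B_1)\}
\]
with the following property. For every $y\in\p\Omega$, every $4$-jet on $\p\Omega$ which vanishes at $y$ is the jet of $q_f|_{\p\Omega}-q_f(y)$ for some $\bP f\in\cH$. Define
\[
\cH_l(y)=\{H\in\cH:\ H(x)=O(|x-y|^l)\},\qquad l=0,1,2,3.
\]
We call $(l,H)$ \emph{admissible at $y$} if $0\le l\le3$ and $H\in\cH_l(y)$. The following proposition is in the spirit of boundary determination in inverse problems \cite{KV}, although its proof is algebraic.

\begin{proposition}\label{rigid}
The dimension of $\cH_l(y)$ is independent of $y\in\p\Omega$, and the map $H\mapsto H(y)$ takes $\cH$ onto $T_y\p\Omega$. Moreover, the following statements hold.

{\rm(i)} If a vector field $Z$ satisfies $j^l_y[Z,H]=0$ for all $(l,H)$ admissible at $y$, then $j^1_yZ=0$.

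{\rm(ii)} If a symmetric two-tensor $\gamma$ satisfies $j^l_y\,d(\gamma(H,\cdot))=0$ for all $(l,H)$ admissible at $y$, then $j^1_y\gamma=c\,j^1_yg$ for a constant $c$.
\end{proposition}

\begin{proof}
Choose coordinates with $y=0$, $g_{ij}(0)=\delta_{ij}$, and $T_y\p\Omega=\{x_n=0\}$. Suppose that $q_f-q_f(0)=P+O(|x|^{m+1})$ with $P$ homogeneous of degree $m\ge1$. The leading terms of the equation and of the boundary condition give $\Delta P=0$ and $\p_nP(x',0)=0$. So $P$ is even in $x_n$ and is determined by $P(x',0)$, which is the term of degree $m$ of the trace of $q_f$.

By induction on $m$, a field $\bP f\in\cH$ lies in $\cH_l(y)$ exactly when the trace of $q_f-q_f(0)$ is $O(|x'|^{l+1})$. The first two assertions now follow from the choice of $\cH$. Let $\cE$ be the space of harmonic polynomials of degree at most four which are even in $x_n$. We also see that for each $P\in\cE$ homogeneous of degree $l+1$ there is $H\in\cH_l(y)$ with
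\begin{equation}\label{lead}
H=\nabla P+O(|x|^{l+1}).
\end{equation}
Here and below, derivatives of polynomials are Euclidean.

Fix $j<n$ and a point $x\in\bR^n$ with $x_n\ne0$, and put $z_0=x_j+ix_n$. Let $\zeta$ be a real polynomial with $\zeta'(z)=(z-z_0)(z-\bar z_0)(az+b)$. Then $P(\xi)=\operatorname{Re}\zeta(\xi_j+i\xi_n)$ belongs to $\cE$, and $\zeta''(z_0)$ takes every complex value as $a$ and $b$ range over $\bR$. Hence there are $P\in\cE$ for which $\nabla P(x)=0$ and $\nabla^2P(x)$ is either one of the matrices
\begin{equation}\label{mat}
e_j\otimes e_j-e_n\otimes e_n,\qquad e_j\otimes e_n+e_n\otimes e_j.
\end{equation}
As $j$ varies, these matrices have no common kernel, and only multiples of the identity commute with all of them.

(i) Taking $l=1$ and $P=x_j^2-x_n^2$ in \eqref{lead} gives $Z(0)=0$. Write $Z=Lx+O(|x|^2)$. The term of degree $l$ in $[Z,H]$ gives
\[
\nabla^2P(x)Lx=L\nabla P(x).
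\]
By linearity this holds for all $P\in\cE$. By \eqref{mat}, $Lx=0$ whenever $x_n\ne0$, and so $L=0$.

(ii) The term of degree $l-1$ shows that $\gamma(0)\nabla^2P(x)$ is symmetric for all $P\in\cE$ and all $x$. Thus $\gamma(0)$ commutes with the matrices \eqref{mat}, and $\gamma(0)=cI$. Since $H^\flat$ is closed near $y$, we may replace $\gamma$ by $\gamma-cg=\gamma_1(x)+O(|x|^2)$, where $\gamma_1$ is linear in $x$. The term of degree $l$ then shows that the one-form $\gamma_1\nabla P$ is closed for all $P\in\cE$. At a critical point $x$ of $P$, this means that $\gamma_1(x)$ commutes with $\nabla^2P(x)$. Hence $\gamma_1=\sigma I$ for a linear function $\sigma$, and $d\sigma\wedge dP=0$ for all $P\in\cE$. The choices $P=x_1$ and $P=x_1^2-x_n^2$ give $\sigma=0$.
\end{proof}

\subsection{Failure of time analyticity}
Let $\cR_s$ be the set of pairs $(u_0,x)\in\cV\times\Omega$ for which $t\mapsto X_t(x)$ is of class $G^s$ on some nonempty open subinterval of its interval of existence. We can now state our second result.

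\begin{theorem}\label{th2}
Let $s\ge1$, and assume that $\p\Omega$ is not of class $G^s$. Then $\cR_s$ is meager in $\cV\times\Omega$. Consequently, for every $u_0$ in a dense $G_\delta$ subset of $\cV$, there is a dense $G_\delta$ set of points of $\Omega$ whose trajectories are of class $G^s$ on no time interval.
\end{theorem}

\begin{remark}
If $\p\Omega$ is of class $G^s$, then so is every trajectory of every smooth solution \cite{GST,BF,Be}. Combined with this known result, which we do not use below, Theorem \ref{th2} shows that the following are equivalent:
\begin{enumerate}
\item $\p\Omega$ is of class $G^s$;
\item all interior trajectories of all smooth solutions are of class $G^s$;
\item $\cR_s$ is not meager.
\end{enumerate}
By Theorem \ref{th1}, the exceptional set of initial velocities contains all stationary ones. Our notion of genericity is topological, and we make no claim about the measure of the exceptional set of points.
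\end{remark}

We say that a family of smooth functions of $t$ is \emph{$s$-bounded} on a set $I$ if
\[
|\p_t^kF(t)|\le C^{k+1}k!^s\qquad\text{for all }k\ge0,\ t\in I,
\]
with one constant $C$ for all members $F$. The set $I$ may be the single point $0$. We need two lemmas about this notion. The first is standard, and the second is a variant of Bernstein's inverse approximation argument.

\begin{lemma}\label{closure}
Let $\Phi$ be real analytic near a compact set $K$.

{\rm(i)} If a family $F$ is $s$-bounded on $I$, then so is $\p_tF$. If in addition $F(I)\subset K$, then so is $\Phi(F)$.

{\rm(ii)} Suppose that $F'=\Phi(F,G)$ near $0$, that $(F(0),G(0))\in K$, and that the family $G$ is $s$-bounded at $0$. Then the family $F$ is $s$-bounded at $0$.
\end{lemma}

\begin{proof}
The claim about $\p_tF$ is immediate. For formal series, set
\[
\Big\|\sum a_k\tau^k\Big\|_{(r)}=\sum|a_k|r^kk!^{1-s}.
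\]
This is a Banach algebra norm, because $j!(k-j)!\le k!$. A family is $s$-bounded on $I$ exactly when its Taylor series at the points of $I$ are bounded in this norm for some $r>0$. In that case the norms of their nonconstant parts tend to zero uniformly as $r\to0$. Substituting into the power series of $\Phi$ gives (i).

Integration from $0$ has norm at most $r$. For small $r$, the map $F\mapsto F(0)+\int_0^\tau\Phi(F,G)$ is therefore a contraction of a small ball about $F(0)$, uniformly over the family. Its fixed point is the unique formal solution, which gives (ii).
\end{proof}

\begin{lemma}\label{approx}
Let $A\ge1$, $a>0$, and let $N$ be a positive integer. Suppose that for every $\ve\in(0,1]$ there is a smooth function $F_\ve$ such that, on $[-a-1,a+1]$,
\[
|F-F_\ve|\le A\ve,\qquad |\p_t^kF_\ve|\le\ve^{-N}A^{k+1}k!^s\quad\text{for all }k\ge0.
\]
Then $F$ is $s$-bounded on $[-a,a]$, with a constant depending only on $A$, $N$, and $s$.
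\end{lemma}

\begin{proof}
Write $F=F_1+\sum_{j\ge0}D_j$ with $D_j=F_{2^{-j-1}}-F_{2^{-j}}$, so that $|D_j|\le2A2^{-j}$. Fix $t_0\in[-a,a]$ and $k\ge1$, and set
\[
L=2(N+1)k,\qquad \rho=2^{-j/(2k)}A^{-1}L^{1-s}\le1.
\]
Let $T$ be the Taylor polynomial of $D_j$ of degree $L-1$ at $t_0$. For real $t$ with $|t-t_0|\le\rho$,
\[
|D_j(t)-T(t)|\le2^{1+(j+1)N}A^{L+1}L!^{s-1}\rho^L\le2^{N+1}A2^{-j}.
\]
Thus $|T|\le C2^{-j}$ on this interval. By Bernstein's growth inequality for polynomials, $|T|\le C3^L2^{-j}$ on the complex disc $|t-t_0|\le\rho$. Cauchy's estimate gives
\[
|\p_t^kD_j(t_0)|\le C3^L2^{-j}k!\,\rho^{-k}\le2^{-j/2}C^{k+1}k!^s.
\]
Summing over $j$ proves the lemma.
\end{proof}

From now on we assume that $\cR_s$ is not meager, and we show that $\p\Omega$ is of class $G^s$. The first step is a uniform boundedness principle for polynomials, of the kind introduced by Mazur and Orlicz.

\begin{proposition}\label{baire}
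There are a coordinate ball $B_6\Subset\Omega$, an integer $\ell>n/2+6$, and a constant $A$ such that
\[
\big|\p_t^kX_t(x)|_{t=0}\big|\le A^kk!^s
\]
for all $k\ge1$, all $x\in B_6$, and all $u_0\in\cV$ with $\|u_0\|_\ell\le1$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of pairs $(u_0,x)$ whose trajectory is $s$-bounded at $0$. By Lemma \ref{closure}, this does not depend on the chart. For each $\tau$, the map $(u_0,x)\mapsto(u(\tau),X_\tau(x))$ is a homeomorphism between open subsets of $\cV\times\Omega$. The preimages of $\mathcal S$ under these maps, with $\tau$ rational, cover $\cR_s$. Hence $\mathcal S$ is not meager.

In a chart, set
\[
P_k(u_0,x)=\p_t^kX_t(x)|_{t=0}=\big((\p_t+u^i\p_i)^{k-1}u\big)(0,x).
\]
Since $\p_tu=-\bP\nabla_uu$, the function $P_k$ is continuous and is a homogeneous polynomial of degree $k$ in $u_0$. Using a countable atlas, we can cover $\mathcal S$ by countably many relatively closed sets of the form
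\[
\{|P_k|\le N^kk!^s\text{ for all }k\ge1\}.
\]
One of them has an interior point. So it contains a set $\{\|u_0-u_*\|_\ell\le\eta\}\times U$, where $U\Subset\Omega$ is a ball and $\ell$ may be taken as large as we wish.

Let $\|w\|_\ell\le1$ and $x\in U$. The polynomial $\lambda\mapsto P_k(u_*+\lambda\eta w,x)$ is bounded by $N^kk!^s$ on $[-1,1]$, and its coefficient of $\lambda^k$ is $\eta^kP_k(w,x)$. Chebyshev's bound for the leading coefficient gives $|P_k(w,x)|\le(2N/\eta)^kk!^s$. An affine change of coordinates turns $U$ into $B_6$.
\end{proof}

We use this ball in the constructions of the previous subsection. We decrease $\delta$ in \eqref{lip} so that, for $\|u_0\|_\ell\le\delta$ and $|t|\le3$,
\begin{equation}\label{close}
|X_t(x)-x|+|DX_t(x)-I|\le\tfrac12\ \text{ in }B_5,\qquad X_t^{-1}(B_1)\subset B_2.
\end{equation}
Fix $y_0\in\p\Omega$. Choose a chart near $y_0$, disjoint from $\overline{B_6}$, in which $\Omega=\{x_n>\phi(x')\}$ with $|\nabla\phi|\le1/2$. Let $S$ be a small compact neighborhood of $y_0$ in $\p\Omega$, and define the compact parameter set
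\[
\Sigma=S\times\{w\in\cH:\ \|w\|_\ell\le\delta/2\}.
\]
In the statements of the next two propositions, $X_t$ is the flow with initial velocity $w$.

\begin{proposition}\label{jets}
For each $H\in\cH$, the family $t\mapsto j^4_y(X_t^*H)$, with $(y,w)\in\Sigma$, is $s$-bounded on $[-1,1]$.
\end{proposition}

\begin{proof}
We first consider the flows $\tilde X_t$ of all solutions $\tilde u$ with $\|\tilde u_0\|_\ell\le\delta$. Since $\p_t^k\tilde X_t(x)=P_k(\tilde u(t),\tilde X_t(x))$, Proposition \ref{baire}, \eqref{lip}, and \eqref{close} show that the family $\tilde X_t(x)$, $x\in B_5$, is $s$-bounded on $[-3,3]$. By \eqref{lip}, its difference quotients in $x$ with step $\ve$ approximate $D\tilde X_t(x)$ within $C\ve$. By Lemma \ref{approx}, the family $D\tilde X_t(x)$, $|x|\le3$, is $s$-bounded on $[-2,2]$.

Write $H=\bP f$. By \eqref{close}, $\tilde X_t$ maps the shell $\{2\le|x|\le3\}$ into $\{3/2\le|x|\le7/2\}$, where $q_f$ and $H$ are analytic. On the first shell, the quantities
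\[
q_f\circ\tilde X_t,\qquad \tilde X_t^*H,\qquad \tilde X_t^*\tilde u,\qquad \tilde X_t^*(\tilde u^\flat)
\]
are thus analytic functions of $(\tilde X_t,D\tilde X_t,\p_t\tilde X_t)$. By Lemma \ref{closure} they are $s$-bounded on $[-2,2]$.

Now suppose also that $\tilde u_0=w+\bP h$, with $w\in\cH$ and $h$ as in Lemma \ref{recip}. We normalize $\Pi_t$ to vanish at a fixed point of the shell. The shell is connected, and $d\Pi_t=-\tilde X_t^*(\tilde u^\flat)$ on it. So $\Pi_t$ is $s$-bounded there as well. By \eqref{recipeq},
\begin{equation}\label{weak}
\Big|\p_t^k\int_\Omega g(h,\tilde X_t^*H)\,dV\Big|\le C^{k+1}k!^s\qquad\text{for }|t|\le2,\ k\ge0,
\end{equation}
with $C$ independent of $w$ and $h$, provided that $\|w+\bP h\|_\ell\le\delta$.

Finally, we concentrate $h$ at the boundary. Fix $\eta\in C_c^\infty(\{x_n>|x'|\})$ with integral one and with support close to the origin. Let $(y,w)\in\Sigma$, $|\beta|\le4$, $1\le i\le n$, and $0<\ve\le1$. Define a vector field $h_\ve\in C_c^\infty(\Omega\setminus\overline{B_6})$ by requiring that
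\[
\int_\Omega g(h_\ve,Y)\,dV=\int\ve^{-n}\eta\Big(\frac{x-y}\ve\Big)\p^\beta Y^i(x)\,dx
\]
for all smooth $Y$. Then $\|h_\ve\|_\ell\le C\ve^{-N}$ with $N=n+\ell+4$. Put $\lambda=c\ve^{2N+1}$, with $c>0$ so small that $\|\lambda\bP h_\ve\|_\ell\le\delta/2$. Let $\tilde X_t$ be the flow with initial velocity $w+\lambda\bP h_\ve$, and set
\[
F(t)=\p^\beta(X_t^*H)^i(y),\qquad F_\ve(t)=\int_\Omega g(h_\ve,\tilde X_t^*H)\,dV.
\]
By \eqref{weak} with $h=\lambda h_\ve$, we have $|\p_t^kF_\ve|\le\lambda^{-1}C^{k+1}k!^s$ on $[-2,2]$. By \eqref{lip}, $X_t^*H$ is bounded in $C^5(\overline\Omega)$, and $|\tilde X_t^*H-X_t^*H|\le C\lambda\ve^{-N}$. Hence
\[
|F-F_\ve|\le C\ve+C\lambda\ve^{-2N}\le C\ve.
\]
All constants are uniform on $\Sigma$, and Lemma \ref{approx} completes the proof.
\end{proof}

\begin{proposition}\label{bdry}
The family $t\mapsto X_t(y)$, with $(y,w)\in\Sigma$, is $s$-bounded at $0$.
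\end{proposition}

\begin{proof}
By compactness, it suffices to consider parameters near a fixed point of $\Sigma$ and times near $0$. In this proof, $s$-bounded means $s$-bounded at $0$, uniformly for such parameters. Set
\[
Y_H=X_t^*H,\qquad Z_t=X_t^*u(t),\qquad g_t=X_t^*g.
\]
For each fixed $H\in\cH$ we have, near the boundary,
\begin{equation}\label{two}
[Z_t,Y_H]=\p_tY_H,\qquad d\big(g_t(Y_H,\cdot)\big)=0.
\end{equation}
We regard these as linear equations for $j^1_yZ_t$ and $j^1_yg_t$.

For $1\le l\le3$, the kernel of the linear map $H\mapsto j^{l-1}_yY_H$ on $\cH$ is $\cH_l(X_t(y))$. By Proposition \ref{rigid} this map has constant rank, and by Proposition \ref{jets} its matrix is $s$-bounded. Choose a nonzero minor of maximal size at the fixed parameter and $t=0$. Cramer's rule and Lemma \ref{closure} then give an $s$-bounded basis of $\cH_l(X_t(y))$. For $l=0$ we use a fixed basis of $\cH$.

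We take the $l$-jets at $y$ of the equations \eqref{two}, which are linear in $H$, and then substitute these basis elements for $H$. For them $Y_H=O(|x-y|^l)$. Hence the resulting equations involve $Z_t$ and $g_t$ only through their $1$-jets, and $Y_H$ only through its $(l+1)$-jet. We obtain two finite linear systems whose coefficients and right-hand sides are $s$-bounded, by Proposition \ref{jets}.

At $t=0$ we have $Y_H=H$. By Proposition \ref{rigid}(i), the matrix of the first system is injective there. Applying Cramer's rule to an invertible square subsystem, we find that $j^1_yZ_t$ is $s$-bounded.

The second system is satisfied by $\gamma=g_t/(g_t)_{11}(y)$. We add to it the equation $\gamma_{11}(y)=1$. By Proposition \ref{rigid}(ii), the enlarged system has an injective matrix at $t=0$, and so $j^1_y\gamma$ is $s$-bounded. Since $X_t$ preserves $dV$, we have $\det g_t=\det g$, and therefore
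\[
(g_t)_{11}(y)=\big(\det g(y)/\det\gamma(y)\big)^{1/n}.
\]
Thus $j^1_yg_t$ is $s$-bounded. It follows that
\[
z(t)=Z_t(y),\qquad M(t)=(\nabla^{g_t}Z_t)(y)
\]
are $s$-bounded, where $\nabla^{g_t}$ is the Levi-Civita connection of $g_t$.

Let $\xi(t)=X_t(y)$ and $J(t)=DX_t(y)$. Since $X_t$ is an isometry from $g_t$ to $g$, we have $(\nabla u)(t,\xi)J=JM$. In terms of the Christoffel symbols $\Gamma$ of $g$, the equations $\xi'=u(t,\xi)$ and $J'=Du(t,\xi)J$ become
\[
\xi'=Jz,\qquad J'=JM-\Gamma(\xi)(Jz,J\,\cdot\,),\qquad \xi(0)=y,\quad J(0)=I.
\]
The function $\Gamma$ is analytic in a full neighborhood of $y_0$ in $\cN$. Lemma \ref{closure}(ii) now shows that $\xi$ is $s$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Assume that $\cR_s$ is not meager, and keep the above notation. By Proposition \ref{rigid}, after shrinking $S$, there is a subspace $W\subset\cH$ of dimension $n-1$ such that $w\mapsto w(y)$ maps $W$ onto $T_y\p\Omega$ for all $y\in S$. For each such $y$, we use the first $n-1$ components of $w(y)$ as coordinates $z\in\bR^{n-1}$ on $W$.

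For small $z$, let $\Psi_y(z)=X_1(y)$, where $X_t$ is the flow with initial velocity $w$. This is a smooth map into $\p\Omega$, and $\Psi_y(tz)=X_t(y)$. The Taylor series of $\Psi_y-y$ at $0$ therefore has the form
\[
\big(z+R(z),\,T(z)\big),\qquad R(z)=O(|z|^2).
\]
By Proposition \ref{bdry}, its homogeneous term of degree $k$ is bounded by $C^kk!^{s-1}|z|^k$, uniformly for $y\in S$. Let $\Theta$ be the formal inverse of $z+R(z)$, so that $\Theta=z-R\circ\Theta$. Since $\Psi_y$ takes values in the graph of $\phi$, the Taylor series of $\phi(y'+\cdot)-\phi(y')$ is $T\circ\Theta$.

We estimate this series by majorants. For a formal map $F=\sum_{k\ge1}F_k$ with $F_k$ homogeneous of degree $k$, let $|F_k|$ be the sum of the moduli of the coefficients of $F_k$, maximized over components. Put
\[
\cM F(\tau)=\sum_{k\ge1}\frac{|F_k|}{(k-1)!^{s-1}}\,\tau^k,
\]
and write $\ll$ for coefficientwise inequality. If $k_1+\dots+k_j=k$ with all $k_i\ge1$, then
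\[
(j-1)!\,(k_1-1)!\cdots(k_j-1)!\le(k-1)!.
\]
Hence $\cM(F\circ G)\ll(\cM F)\circ(\cM G)$. The norm $|F_k|$ is at most $C^k$ times the supremum of $F_k$ on the unit ball, so
\[
\cM R\ll b(\tau):=\sum_{k\ge2}C^k\tau^k,\qquad \cM T\ll C\tau+b(\tau).
\]
By induction on the degree, $\cM\Theta\ll\vartheta$, where $\vartheta$ is the analytic solution of $\vartheta=\tau+b(\vartheta)$ with $\vartheta(0)=0$. Thus $\cM(T\circ\Theta)\ll C\vartheta+b(\vartheta)$. This is a convergent series which does not depend on $y$. We conclude that
\[
|D^k\phi(y')|\le C^{k+1}k!^s\qquad\text{for all }y\in S,\ k\ge0.
\]
Since $y_0$ was arbitrary, $\p\Omega$ is of class $G^s$. This proves the first assertion. The second follows from the Kuratowski--Ulam theorem and Baire's theorem.
\end{proof}

\end{document}
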